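\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\e}{\varepsilon}
\newcommand{\No}{\mathbf{No}(\omega_1)}
\newcommand{\Inc}{\bbN^{\uparrow\bbN}}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ci}{ci}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{The isomorphism types of maximal Hardy fields}
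\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Five questions of M. Aschenbrenner and L. van den Dries about maximal
Hardy fields are settled. In particular, whether all maximal Hardy fields
are isomorphic is independent of ZFC${}+2^{\aleph_0}=\aleph_2$.
\end{abstract}

\maketitle

By a germ we mean the germ at $+\infty$ of a continuous real function. A
\emph{Hardy field} is a field of differentiable germs that is closed under
differentiation, and it is \emph{maximal} if no Hardy field properly
contains it. We follow \cite{ADH:Book} for differential algebra and
\cite{Jech} for set theory.

Each element of a Hardy field $H$ is eventually monotone and eventually of
constant sign, so $H$ is an ordered differential field. Its cofinality is
denoted by $\cf(H)$, and the coinitiality of the set of its elements that
tend to $+\infty$ is denoted by $\ci(H^{>\bbR})$. Aschenbrenner, van den
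Dries and van der Hoeven proved in \cite{ADH:Filling} that under the
Continuum Hypothesis (CH) every maximal Hardy field is isomorphic to $\No$,
the field of surreal numbers of countable length with the
Berarducci--Mantova derivation. In \cite[\S 8]{AD:Analytic} Aschenbrenner
and van den Dries asked, of each of the following statements, whether it is
consistent with ZFC.
\begin{enumerate}
\item[(Q1)] Two maximal Hardy fields fail to be isomorphic.
\item[(Q2)] $\No$ is not isomorphic to any maximal Hardy field.
\item[(Q3)] Some maximal Hardy field is complete (that is, not dense in any
proper ordered field extension).
\item[(Q4)] Two maximal Hardy fields have different cofinalities.
\item[(Q5)] Some maximal Hardy field $H$ has $\cf(H)\neq\ci(H^{>\bbR})$.
\end{enumerate}
All five answers are positive. Nevertheless, uniqueness does not imply CH.

\begin{thm}\label{T1}
Each of the following is relatively consistent with
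\textup{ZFC}${}+2^{\aleph_0}=\aleph_2$.
\begin{enumerate}
\item\label{T1.1} There are $2^{2^{\aleph_0}}$ maximal Hardy fields that
are pairwise nonisomorphic, even as linear orderings.
\item\label{T1.2} Every maximal Hardy field is complete, and none is
isomorphic to $\No$.
\item\label{T1.3} Every maximal Hardy field is isomorphic to $\No$ as an
ordered differential field.
\end{enumerate}
\end{thm}

Part \eqref{T1.1} comes from a theorem of ZFC. Let $\cS$ be the set of
regular cardinals $\kappa$ such that $\bbN^{\bbN}$, ordered by eventual
dominance, has an unbounded strictly increasing sequence of length
$\kappa$. The least element of $\cS$ is the bounding number
$\fb\geq\aleph_1$.

\begin{thm}\label{T2}
\begin{enumerate}
\item\label{T2.1} The cofinality of every maximal Hardy field is in $\cS$.
\item\label{T2.2} For every $\kappa\in\cS$ there is a maximal Hardy field
$H$ with $\cf(H)=\kappa$ and $\ci(H^{>\bbR})=\aleph_1$.
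\item\label{T2.3} If $|\cS|\geq 2$, then for every $\kappa\in\cS$ there are
$2^\kappa$ maximal Hardy fields of cofinality $\kappa$ that are pairwise
nonisomorphic as linear orderings.
\end{enumerate}
\end{thm}

Thus (Q4) is equivalent to $|\cS|\geq2$, and (Q5) holds whenever
$\cS\neq\{\aleph_1\}$. Both hold in our model for
Theorem~\ref{T1}\eqref{T1.1}.

It was known that there are $2^{2^{\aleph_0}}$ distinct maximal Hardy
fields and that any two of them are back-and-forth equivalent
(\cite{ADH:Filling}). It was also known that maximal Hardy fields are
unbounded, and that if $\fb=\mathfrak d$ then some Hardy field is cofinal
among all germs (see \cite[\S 2]{AD:Analytic}, building on \cite{Sjodin}
and \cite{Bosh}). Theorem~\ref{T2}\eqref{T2.1} and the answer to (Q2) are
quick consequences of unboundedness.

The three parts of Theorem~\ref{T2} are Lemma~\ref{L.cf},
Proposition~\ref{P.ci} and Proposition~\ref{P.many}. The three parts of
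Theorem~\ref{T1} are Corollaries~\ref{Cor1}, \ref{Cor2} and~\ref{Cor3}. At
the end we answer the same five questions for maximal smooth and maximal
analytic Hardy fields, as also requested in \cite[\S 8]{AD:Analytic}.

The strategy is taken from Farah's proof that, if CH fails, the relative
commutant of a separable infinite-dimensional C*-algebra of real rank zero
in its ultrapower depends on the ultrafilter (\cite{Farah}, which draws on
\cite{Dow}). He assigns a projection $\mathbf r^h$ to each
$h\colon\bbN\to\bbN$ in such a way that gaps of functions become gaps of
projections, and he uses the types of $(\aleph_0,\lambda)$-gaps as
isomorphism invariants. We assign an analytic germ $r^f$ to each strictly
increasing $f\colon\bbN\to\bbN$. Here there is no ultrafilter to make the
values compatible with each other. The point of the construction is that
\emph{every} chain of functions whose differences tend to infinity is sent
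into a single Hardy field. The gaps of the chain then persist in all Hardy
field extensions. For parts \eqref{T1.2} and \eqref{T1.3} of
Theorem~\ref{T1} we work in models in which chains and gaps are scarce.

\subsection*{Notational convention}
An inequality between germs means that it holds for all large arguments.
The identity germ is $x$, the $n$-th iterate of the logarithm is $\log_n$,
and $u^{-1}$ is the compositional inverse of a function $u$. The
differential field generated by $A$ over $K$ is $K\langle A\rangle$. For
$f,g\colon\bbN\to\bbR$ write $f<^*g$ if $f(k)<g(k)$ for all large $k$, and
$f\ll g$ if $g(k)-f(k)\to+\infty$. The set of strictly increasing functions
from $\bbN$ to $\bbN$ is $\Inc$, and a \emph{chain} is a subset of $\Inc$
linearly ordered by $\ll$. For $\varphi\in\bbN^{\bbN}$ let
\[
(\Sigma\varphi)(k)=\sum_{i\leq k}(\varphi(i)+1).
\]
Then $\varphi\leq\Sigma\varphi\in\Inc$, and $\varphi<^*\psi$ implies
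$\Sigma\varphi\ll\Sigma\psi$. We write $\fc=2^{\aleph_0}$.

\begin{definition}\label{D1}
A smooth germ $u$ is \emph{tame} if $u'$ is bounded below by a positive
constant and for every $j\geq1$ there is $C$ such that $|u^{(j)}|\leq u^C$.
A germ $y$ is \emph{steep} if $\log_n y$ is tame for every $n\geq0$.
\end{definition}

If $u$ and $v$ are tame then $v=O(u\circ v)$, and the chain rule shows that
$u\circ v$ is tame. Hence $y\circ v$ is steep whenever $y$ is steep and $v$
is tame.

Lemma~\ref{L.steep} is a version of a criterion that goes back to
\cite{Sjodin} and \cite{Bosh} (see also \cite[\S 5]{ADH:Filling}). We prove
it in the form that we need.

\begin{lemma}\label{L.steep}
Assume $K$ is a Hardy field, $y$ is steep, and $a<\log_n y$ for all
$a\in K$ and all $n$. Then $K$ and $y$ generate a Hardy field, each element
of which is bounded by a power of $y$.

Consequently, finitely many steep germs, each of which is below all
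iterated logarithms of the next one, lie in a common Hardy field.
\end{lemma}

\begin{proof}
Let $z_n=\log_n y$, so that $z_n'=z_nz_{n+1}'$. Let $\cB_n$ be the ring of
smooth germs $b$ such that each $|b^{(j)}|$, $j\geq0$, is bounded by a
power of $z_n$. This ring is closed under differentiation, it contains
$z_n$, and it contains $1/b$ whenever $b\in\cB_n$ is bounded below by a
positive constant. Since $(b/z_n)'=(b'-bz_{n+1}')/z_n$ and
$z_n=e^{z_{n+1}}$, we have
\begin{equation}\label{E.small}
(b/z_n)^{(j)}\to0\qquad\text{for all $b\in\cB_{n+1}$ and $j\geq 0$.}
\end{equation}

Let $y_0=y$ and $y_{n+1}=y_n'/y_n$. We show by induction on $n\geq1$ that
$y_n$ is defined and $y_n=z_n'+b$ for some $b\in\cB_{n+1}$. For $n=1$ take
$b=0$. If the assertion holds for $n$, then
\[
y_n=z_nz_{n+1}g,\qquad\text{where}\quad g=z_{n+2}'+\frac{b}{z_nz_{n+1}}.
\]
By \eqref{E.small}, $g$ is in $\cB_{n+2}$ and is bounded below by a
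positive constant. Hence $y_n>0$ and $y_{n+1}=z_{n+1}'+(z_{n+2}'+g'/g)$, as
required. The displayed formula also shows that $\log y_n\sim z_{n+1}$, and
for $n=0$ this is trivially true.

For nonzero $a\in K$ we have $\bigl|\log|a|\bigr|<z_n$ for all $n$. Thus
if $i_n,\dots,i_m$ are integers and $i_n\neq0$, then
$\log|ay_n^{i_n}\cdots y_m^{i_m}|\sim i_nz_{n+1}$. It follows that every
nonzero polynomial over $K$, evaluated at $y_0,y_1,\dots$, is asymptotic to
one of its terms. Its value $p$ is therefore an invertible germ with
$\log|p|=O(\log y)$. The ring $K[y_0,y_1,\dots]$ is closed under
differentiation because $y_n'=y_ny_{n+1}$, and its fraction field is the
required Hardy field. The last assertion follows by induction, starting
from $K=\bbR$.
\end{proof}

By Kneser's theorem (\cite{Kneser}) there is an analytic function $E$ on
$[0,\infty)$ with $E(0)=1$, $E'>0$ and $E(x+1)=e^{E(x)}$. Boshernitzan
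showed in \cite{Bosh} that it belongs to a Hardy field. Let
\[
\sigma(x)=\frac2\pi\int_{-\infty}^x\frac{dt}{(1+t^2)^2},
\]
so that $0<\sigma<1$ and $\sigma(-x)=1-\sigma(x)$. For $f\in\Inc$ define
\[
w_f(x)=-\frac12+\sum_{k\in\bbN}\sigma(x-f(k)),\qquad u_f=w_f^{-1},\qquad
r^f=E\circ u_f.
\]

\begin{lemma}\label{L.r}
The following hold for all $f,g\in\Inc$.
\begin{enumerate}
\item\label{L.r.1} The germ $r^f$ is analytic and steep.
\item\label{L.r.2} $|u_f(k)-f(k)|<1/2$ for all $k\in\bbN$.
\item\label{L.r.3} If $f\ll g$ then $r^f<\log_n r^g$ for all $n$.
\end{enumerate}
For every chain $\cC$ the germs $r^f$, for $f\in\cC$, lie in a common Hardy
field.
\end{lemma}

\begin{proof}
\eqref{L.r.1} We first check that $E$ is tame. Since
$E'(x+1)=E(x+1)E'(x)\geq E'(x)$, its derivative has a positive lower bound.
Fix $j$ and let $N=\max(2,|E'|,\dots,|E^{(j)}|)$. Differentiating the
functional equation gives $C$ such that $N(x+1)\leq E(x+1)N(x)^C$ for all
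$x\geq 0$. Choose $x_0\geq1$ such that $E(x)^{2C}\leq E(x+1)$ for
$x\geq x_0$, and then $D\geq2$ such that $N\leq E^D$ on $[x_0,x_0+1]$. By
induction $N\leq E^D$ on $[x_0,\infty)$. Thus $E$ is tame, and it is steep
because $\log_nE=E(x-n)$.

The series for $w_f$ converges since $\sigma(-x)=O(x^{-3})$, and the series
for $w_f'$ converges locally uniformly on a complex strip around $\bbR$. So
$w_f$ is analytic, and it increases from $-1/2$ to $\infty$. For $j\geq1$
we have $\sigma^{(j)}(x)=O(x^{-4})$ as $|x|\to\infty$. As the $f(k)$ are
distinct integers, $w_f^{(j)}$ is bounded. Also
$w_f'(x)\geq\sigma'(x-f(0))\geq x^{-5}$ for large $x$. Now
$u_f'=1/(w_f'\circ u_f)$, and each higher derivative of $u_f$ is a
polynomial in $u_f'$ and the germs $w_f^{(j)}\circ u_f$, $j\geq 1$. Hence
$u_f$ is tame and $r^f$ is steep.

\eqref{L.r.2} The function $\sigma(-x)$ is convex on $[0,\infty)$, so
\[
\sum_{j\geq0}\sigma(-j-\tfrac12)\leq\int_0^\infty\sigma(-x)\,dx
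=\frac1\pi<\frac12.
\]
Since $|f(i)-f(k)|\geq|i-k|$, this gives
$w_f(f(k)-\frac12)<k<w_f(f(k)+\frac12)$.

\eqref{L.r.3} Fix $n$ and write $d_k=g(k)-f(k)-n$. Choose $m$ such that
$\sum_{k<m}d_k>0$ and $d_k\geq0$ for $k\geq m$. In
\[
w_f(x)-w_g(x+n)=\sum_k\bigl(\sigma(x-f(k))-\sigma(x+n-g(k))\bigr)
\]
the terms with $k\geq m$ are nonnegative, and the others add up to
$\frac2\pi x^{-4}\sum_{k<m}d_k+O(x^{-5})$. Thus $w_g(x+n)<w_f(x)$ for large
$x$. Therefore $u_f<u_g-n$ and $r^f<E(u_g-n)=\log_nr^g$.

A set of germs lies in a Hardy field as soon as each of its finite subsets
does, so the last assertion follows from Lemma~\ref{L.steep}.
\end{proof}

Call a Hardy field $H$ \emph{bounded} if there is $h\in\bbN^{\bbN}$ such
that each $a\in H$ satisfies $a(k)\leq h(k)$ for all large $k\in\bbN$. By
Lemma~\ref{L.r}\eqref{L.r.2}, if a chain $\cC$ is unbounded in
$\bbN^{\bbN}$ then $\{r^f:f\in\cC\}$ is cofinal in every Hardy field that
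contains it.

\begin{lemma}\label{L.cf}
Every maximal Hardy field $H$ is unbounded, and $\cf(H)\in\cS$.
\end{lemma}

\begin{proof}
Assume $h$ bounds $H$ and choose $f\in\Inc$ with $f(k)\geq h(k)+h(k+1)+k$.
Every $a\in H$ is eventually monotone, so $a\leq f(k)-k$ on $[k,k+1]$ for
large $k$. Hence $a<u_f-n<\log_nr^f$ for all $n$, and Lemma~\ref{L.steep}
contradicts maximality. Now take a cofinal sequence $a_\xi>0$, for
$\xi<\cf(H)$, with $a_\eta>a_\xi+1$ for $\xi<\eta$. The functions
$k\mapsto\lceil a_\xi(k)\rceil$ witness $\cf(H)\in\cS$.
\end{proof}

The next lemma is essentially Rothberger's construction of an
$(\aleph_0,\lambda)$-gap (\cite{Roth}), adapted to $\ll$.

\begin{lemma}\label{L.gap}
Assume $\varphi_0<^*\varphi_1<^*\dots<^*\varphi$ in $\bbN^{\bbN}$ and
$\lambda\in\cS$. Then there is a $\ll$-decreasing sequence $g_\xi\in\Inc$,
for $\xi<\lambda$, such that $\Sigma\varphi_n\ll g_\xi\ll\Sigma\varphi$ for
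all $n$ and $\xi$, and no $c\colon\bbN\to\bbR$ satisfies
$\Sigma\varphi_n\ll c\ll g_\xi$ for all $n$ and $\xi$.
\end{lemma}

\begin{proof}
Changing finitely many values of $\varphi_n$ changes $\Sigma\varphi_n$ by a
bounded function. So we may assume
$\varphi_n\leq\varphi_{n+1}\leq\varphi$ everywhere and
$\varphi_{n+1}(k)=\varphi_n(k)$ for $k\leq n$. Write
$f_n=\Sigma\varphi_n$, $f=\Sigma\varphi$ and $d_n=f_{n+1}-f_n$. Each $d_n$
is nondecreasing, unbounded, and zero on $\{0,\dots,n\}$. Fix an unbounded
$\ll$-increasing sequence $h_\xi\in\Inc$, for $\xi<\lambda$, and let
\[
g_\xi(k)=f_0(k)+\sum_n\max\bigl(0,d_n(k)-h_\xi(n)\bigr).
\]
Then $g_\xi\in\Inc$ and $g_\xi\leq f$. Also $g_\xi-f_{n+1}$ is bounded
below, so $f_n\ll g_\xi$. Let $\xi<\eta$. The $n$-th summand of
$g_\xi(k)-g_\eta(k)$ equals $h_\eta(n)-h_\xi(n)$ when $k$ is large, and for
all but finitely many $n$ it is nonnegative for every $k$. Hence
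$g_\eta\ll g_\xi$. After discarding $g_0$ we also have $g_\xi\ll f$.

Assume $f_n\ll c$ for all $n$. Choose $k_m\geq m$ with $c(k_m)>f_m(k_m)$.
There is $\xi>0$ such that $h_\xi(m)\geq f(k_m)$ for infinitely many $m$.
For these $m$ and all $n\geq m$ we have $d_n(k_m)\leq h_\xi(n)$, and
therefore $g_\xi(k_m)\leq f_m(k_m)<c(k_m)$. So $c\ll g_\xi$ fails.
\end{proof}

Coding stationary sets by the types of gaps is a standard method; see
\cite{FaSh} for its use with ultrapowers.

\begin{prop}\label{P.many}
If $|\cS|\geq2$ and $\kappa\in\cS$, then there are $2^\kappa$ maximal Hardy
fields of cofinality $\kappa$ with pairwise nonisomorphic orderings.
\end{prop}

\begin{proof}
Fix distinct $\lambda_0,\lambda_1\in\cS$ and an unbounded $<^*$-increasing
sequence $\varphi_\alpha$, for $\alpha<\kappa$. Let
$f_\alpha=\Sigma\varphi_\alpha$ and
$W=\{\delta<\kappa:\cf(\delta)=\aleph_0\}$. Given $T\subseteq W$, let
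$\lambda(\delta)=\lambda_1$ for $\delta\in T$ and
$\lambda(\delta)=\lambda_0$ for $\delta\in W\setminus T$.

For each $\delta\in W$ choose an increasing sequence $(\alpha_n)$ cofinal
in $\delta$. Apply Lemma~\ref{L.gap} to $(\varphi_{\alpha_n})$,
$\varphi_\delta$ and $\lambda(\delta)$ to obtain $g_{\delta,\xi}$, for
$\xi<\lambda(\delta)$. The functions $f_\alpha$ and $g_{\delta,\xi}$
together form a chain. Let $H_T$ be a maximal Hardy field containing the
corresponding germs. The $r^{f_\alpha}$ are cofinal in it, so
$\cf(H_T)=\kappa$. For $\delta<\kappa$ let
\[
I^T_\delta=\{a\in H_T:a<r^{f_\alpha}\text{ for some }\alpha<\delta\}.
\]

\begin{claim}\label{C.gap}
If $\delta\in W$ then $H_T\setminus I^T_\delta$ has coinitiality
$\lambda(\delta)$.
\end{claim}

\begin{proof}
The germs $r^{g_{\delta,\xi}}$ form a strictly decreasing sequence in this
set. Assume that some $s$ in the set is below all of them, and let
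$c(k)=E^{-1}(s(k))$ for large $k$. By Lemma~\ref{L.r}\eqref{L.r.2} we have
$f_{\alpha+1}-1<^*c<^*g_{\delta,\xi+1}+1$, and hence
$f_\alpha\ll c\ll g_{\delta,\xi}$, for all $\alpha<\delta$ and
$\xi<\lambda(\delta)$. This contradicts Lemma~\ref{L.gap}.
\end{proof}

The sets $I^T_\delta$ form a continuous increasing sequence of proper
initial segments with union $H_T$. An order isomorphism from $H_T$ onto
$H_{T'}$ therefore maps $I^T_\delta$ onto $I^{T'}_\delta$ for a closed
unbounded set of $\delta$. By Claim~\ref{C.gap}, $T\triangle T'$ is then
nonstationary. To finish, split $W$ into $\kappa$ stationary pieces by
Solovay's theorem, and let $T$ range over the unions of pieces.
\end{proof}

\begin{corollary}\label{Cor1}
Add $\aleph_1$ Cohen reals to a model of $\fb=\fc=\aleph_2$. In the
extension $\fc=\aleph_2$, $\cS=\{\aleph_1,\aleph_2\}$, and there are
$2^{\fc}$ maximal Hardy fields with pairwise nonisomorphic orderings.
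\end{corollary}

\begin{proof}
The forcing preserves cardinals and $\fc$, and it makes $\fb=\aleph_1$. An
unbounded increasing $\omega_2$-sequence from the ground model stays
unbounded. Indeed, a bound would be added by a countable subforcing. For
some $n$, one condition would then force it to dominate cofinally many
terms from $n$ on, and the pointwise supremum of those terms would give a
bound in the ground model. Now apply Proposition~\ref{P.many} with
$\kappa=\aleph_2$.
\end{proof}

The coinitiality of $H^{>\bbR}$ behaves differently from the cofinality of
$H$: it can be $\aleph_1$ however large $\fb$ is. The reason is that a
Hausdorff gap can be written into the derivatives of slowly growing germs.

\begin{prop}\label{P.ci}
For every $\kappa\in\cS$ there is a maximal Hardy field $H$ with
$\cf(H)=\kappa$ and $\ci(H^{>\bbR})=\aleph_1$.
\end{prop}

\begin{proof}
Fix a Hausdorff gap. This is a pair of sequences
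$A_\alpha,B_\alpha\subseteq\bbN$, for $\alpha<\omega_1$, increasing modulo
finite sets, such that $A_\alpha\cap B_\alpha=\emptyset$ and no set almost
contains every $B_\alpha$ while being almost disjoint from every
$A_\alpha$. By diagonalization choose a $\ll$-decreasing sequence
$d_\alpha\in\bbN^{\bbN}$, for $\alpha<\omega_1$, with $d_\alpha(k)\leq k$.
Let $h_\alpha(k)=d_\alpha(k)$ if $k\in A_\alpha\cup B_\alpha$, and
$h_\alpha(k)=d_\alpha(k)+3k$ otherwise. The sequence $(h_\alpha)$ is again
$\ll$-decreasing. Define $f_\alpha\in\Inc$ by
\[
f_\alpha(3k+i)=5k^2+h_\alpha(k)+i\qquad(i=0,1,2).
\]
Let $J_k=[3k,3k+2]$ and $M_k=E(5k^2+2k)$. By Lemma~\ref{L.r}\eqref{L.r.2},
\begin{equation}\label{E.J}
|u_{f_\alpha}-5k^2-h_\alpha(k)|<3\quad\text{on }J_k.
\end{equation}
Thus for each $\alpha$ and $n$, and for all large $k$, we have on $J_k$
\begin{equation}\label{E.M}
r^{f_\alpha}\leq\log M_k\ \text{ if }k\in A_\alpha\cup B_\alpha,\qquad
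\log_nr^{f_\alpha}\geq M_k\ \text{ if }k\notin A_\alpha\cup B_\alpha.
\end{equation}

Fix a smooth $\chi$ with compact support in $(-1,1)$ such that $\chi(0)=0$
and $\chi'\leq\chi'(0)=1$. For $A\subseteq\bbN$ let
\[
\psi_A(x)=x-\sum_{k\in A}(1-1/M_k)\,\chi(x-3k-1).
\]
This diffeomorphism maps each $J_k$ onto itself, fixes each $3k+1$, and is
the identity outside $\bigcup_{k\in A}J_k$. Each of its derivatives is
bounded. For $k\in A$ we have $\psi_A'\geq\psi_A'(3k+1)=1/M_k$ on $J_k$.
Hence $(\psi_A^{-1})'$ has a positive lower bound, and for each $j\geq1$
there is $C$ such that $(\psi_A^{-1})^{(j)}=O(M_k^C)$ on $J_k$. Define
\[
y_\alpha=r^{f_\alpha}\circ\psi_{A_\alpha},\qquad
t_\alpha=y_\alpha\circ y_0^{-1}.
\]

\begin{claim}\label{C.joint}
For every chain $\cC$ the germs $t_\alpha$, for $\alpha<\omega_1$, and
$r^f$, for $f\in\cC$, lie in a common Hardy field. Moreover,
$t_\beta<\log t_\alpha$ for $\alpha<\beta$.
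\end{claim}

\begin{proof}
Fix $\beta$. For $\alpha\leq\beta$ we have, as germs,
\[
v_\alpha:=y_\alpha\circ\psi_{A_\beta}^{-1}=r^{f_\alpha}\circ\psi_D^{-1},
\qquad\text{where }D=A_\beta\setminus A_\alpha.
\]
The set $D$ is almost disjoint from $A_\alpha\cup B_\alpha$. So by
\eqref{E.M}, for every $n$ each derivative of $\psi_D^{-1}$ is bounded by a
power of $\log_nv_\alpha$. By the chain rule $v_\alpha$ is steep. By
\eqref{E.J} we have $v_{\alpha'}<\log_nv_\alpha$ for all $n$ and
$\alpha<\alpha'\leq\beta$. Since $t_\alpha=v_\alpha\circ v_0^{-1}$, the
second assertion follows.

The germs $r^f\circ v_0$ are steep as well, and all their iterated
logarithms are above $v_0$. By Lemmas~\ref{L.steep} and
\ref{L.r}\eqref{L.r.3}, some Hardy field $K$ contains $v_\alpha$ for all
$\alpha\leq\beta$ and $r^f\circ v_0$ for all $f\in\cC$. Then
$\{a\circ v_0^{-1}:a\in K\}$ is a Hardy field, because
$(a\circ v_0^{-1})'=(a'/v_0')\circ v_0^{-1}$. It contains $t_\alpha$ for
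$\alpha\leq\beta$ and $r^f$ for $f\in\cC$. As $\beta$ was arbitrary, we are
done.
\end{proof}

Take an unbounded chain $\cC$ of order type $\kappa$ and a maximal Hardy
field $H$ containing the germs in Claim~\ref{C.joint}. Then
$\cf(H)=\kappa$, and it remains to show that the $t_\alpha$ are coinitial
in $H^{>\bbR}$.

Assume $t\in H^{>\bbR}$ is below all $t_\alpha$. Both $t_\alpha-t$ and
$t+1/t_\alpha$ tend to $+\infty$ and belong to $H$, so their derivatives
are positive. For $s=t\circ y_0$ this gives
\[
y_\alpha'/y_\alpha^2<s'<y_\alpha'.
\]
Evaluate at $3k+1$. By \eqref{E.M} and the steepness of $r^{f_\alpha}$,
there is $C$, depending on $\alpha$, such that for large $k$
\[
s'(3k+1)<\frac{(\log M_k)^C}{M_k}\ \text{ if }k\in A_\alpha,\qquad
s'(3k+1)>\frac1{(\log M_k)^{3}}\ \text{ if }k\in B_\alpha.
\]
Thus $\{k:s'(3k+1)>1/\sqrt{M_k}\}$ separates the Hausdorff gap, a
contradiction.
\end{proof}

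We turn to completeness. Todorcevic's Open Coloring Axiom (OCA) asserts
that if an open set of unordered pairs of points of a separable metric
space is colored red, then either some uncountable set has only red pairs,
or the space is a countable union of sets with no red pairs. It implies
$\fb=\aleph_2$, and OCA${}+\fc=\aleph_2$ is consistent relative to ZFC (see
\cite[\S 8]{Todo}). The coloring below is modelled on the one used there to
analyze gaps in $\bbN^{\bbN}$.

\begin{prop}\label{P.OCA}
\textup{OCA} implies that every maximal Hardy field is complete.
\end{prop}

\begin{proof}
Let $H$ be a maximal Hardy field and let $\hat H$ be its completion, an
ordered field in which $H$ is dense. By Lemma~\ref{L.cf},
$\kappa=\cf(H)>\aleph_1$. Fix a strictly decreasing sequence of positive
infinitesimals $\e_\xi$, for $\xi<\kappa$, that is coinitial among the
positive elements of $H$. Represent each $\e_\xi$ by a positive decreasing
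continuous function on $[0,\infty)$.

\begin{claim}\label{C.unif}
Assume $X\subseteq\kappa$ is unbounded and $n_\xi\in\bbN$ for $\xi\in X$.
Then there are $n$ and $\xi_j\in X$, for $j\in\bbN$, such that
$n_{\xi_j}\leq n$ for all $j$ and $\e_{\xi_j}\to0$ uniformly on
$[n,\infty)$.
\end{claim}

\begin{proof}
Shrinking $X$, we may assume $n_\xi=m$ for all $\xi\in X$. Since $H$ is
unbounded, $\sup_{\xi\in X}1/\e_\xi(n)=\infty$ for some integer $n\geq m$.
The functions $\e_\xi$ are decreasing, so this $n$ works.
\end{proof}

Say that a germ $c$ \emph{represents} $y\in\hat H$ if $a<c<b$ for all
$a,b\in H$ with $a<y<b$. Two germs representing $y$ differ by less than
$\e_\xi$ on some half-line $[n_\xi,\infty)$, for every $\xi$. By
Claim~\ref{C.unif} they are equal.

To find a germ representing $y$, choose $a_\xi\in H$ with
$|y-a_\xi|<\e_\xi/2$, and regard $a_\xi$ as a continuous function on
$[0,\infty)$. Identify $\xi$ with the point $(a_\xi,\e_\xi)$ of
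$C([0,\infty))^2$, taken with the topology of locally uniform convergence.
Color $\{\xi,\eta\}$ red if
\[
|a_\xi(t)-a_\eta(t)|>\e_\xi(t)+\e_\eta(t)\quad\text{for some }t\geq0.
\]
This is an open condition. Let $Y\subseteq\kappa$ have size $\aleph_1$ and
take $\zeta<\kappa$ above $Y$. For each $\xi\in Y$ there is $n$ such that
$|a_\zeta-a_\xi|<\e_\xi$ on $[n,\infty)$, and there is a polynomial $q$
over $\bbQ$ such that $|q-a_\xi|<\e_\xi$ on $[0,n]$. Two elements of $Y$
have the same $n$ and $q$, and this pair is not red. By OCA some unbounded
$X\subseteq\kappa$ has no red pairs. Take $n$ and $\xi_j\in X$ as in
Claim~\ref{C.unif}. The functions $a_{\xi_j}$ converge uniformly on
$[n,\infty)$ to a continuous $c$, and $|c-a_\xi|\leq\e_\xi$ there for all
$\xi\in X$. Hence $c$ represents $y$. We denote it by $c_y$.

If $a<yz<b$ with $a,b\in H$, then there are open intervals around $y$ and
$z$, with endpoints in $H$, such that all four products of endpoints lie
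between $a$ and $b$. Thus $c_yc_z$ represents $yz$. Likewise $c_y+c_z$
represents $y+z$. So $y\mapsto c_y$ embeds $\hat H$ into the ring of germs,
and it is the identity on $H$.

If $\e\in H$ is a positive infinitesimal and $|a|<\e^2$, then $\e^2\pm a$
have negative derivatives, so $|a'|<2\e|\e'|<\e$. The derivation of $H$ is
therefore uniformly continuous, and it extends to a continuous map
$\partial$ on $\hat H$. Given $y$, choose $a_\xi\in H$ with
$|y-a_\xi|<\e_\xi$ and $|\partial y-a_\xi'|<\e_\xi$. On some half-line
$[n_\xi,\infty)$ the function $a_\xi$ is $C^1$, $|c_y-a_\xi|<\e_\xi$ and
$|c_{\partial y}-a_\xi'|<\e_\xi$. By Claim~\ref{C.unif} there is a sequence
with $a_{\xi_j}\to c_y$ and $a_{\xi_j}'\to c_{\partial y}$ uniformly on a
half-line. Hence $c_y$ is differentiable and $c_y'=c_{\partial y}$. Thus
$\{c_y:y\in\hat H\}$ is a Hardy field, and maximality gives $\hat H=H$.
\end{proof}

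The countable ordinals are cofinal in $\No$. Together with Lemma~\ref{L.cf}
this yields the following.

\begin{corollary}\label{Cor2}
If $\fb>\aleph_1$ then no maximal Hardy field is isomorphic to $\No$. In
particular, \textup{OCA} implies statement \eqref{T1.2} of
Theorem~\ref{T1}. \qed
\end{corollary}

It remains to prove that uniqueness can hold while CH fails. An $H$-field
is \emph{closed} if it is Liouville closed, $\omega$-free and newtonian. We
shall use this notion only through the facts listed below and the fact that
closed $H$-fields are real closed. An ordering is $\eta_1$ if for all
countable subsets $A<B$ there is $c$ with $A<c<B$. Let $\cK$ be the class
of closed $H$-fields that are $\eta_1$ and have small derivation and
constant field $\bbR$. It contains all maximal Hardy fields
(\cite{ADH:Theory}, \cite[Theorem~A]{ADH:Filling}) and it contains $\No$
(\cite{ADH:Surreal}, \cite[\S 10]{ADH:Filling}).
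\begin{enumerate}
\item[(F1)] The theory of closed $H$-fields, as ordered valued differential
fields, is model complete. It eliminates quantifiers in the language of
ordered differential fields with inversion and predicates for three
definable convex sets: the valuation ring, $\Lambda$ and $\Omega$. With the
axiom that the derivation is small it is complete
(\cite[Chapter~16]{ADH:Book}).
\item[(F2)] In the latter language, every substructure $A$ of a closed
$H$-field has a closed extension that embeds over $A$ into every closed
extension of $A$ (\cite[\S 16.4]{ADH:Book}).
\item[(F3)] For $H,H'\in\cK$ the isomorphisms between countable closed
$H$-subfields of $H$ and of $H'$ form a back-and-forth system
(\cite[\S 10]{ADH:Filling}).
\end{enumerate}
By (F2), an elementary map from a countable subset of $H$ into $H'$ extends
to an isomorphism as in (F3). Such isomorphisms are elementary by (F1).
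Hence the following holds for $H,H'\in\cK$.
\begin{enumerate}
\item[$(*)$] Every elementary map from a countable subset of $H$ into $H'$
extends to an elementary map on any larger countable subset of $H$.
\end{enumerate}

\begin{definition}
A linear ordering is \emph{short} if it has no strictly monotone sequence
of length $\omega_1$. A field in $\cK$ is \emph{layered} if it is the union
of an increasing $\omega_1$-sequence of short real closed differential
subfields.
\end{definition}

For real closed fields without a derivation, the analogue of
Proposition~\ref{P.unique} is due to Esterle (\cite{Esterle}). Our proof
reduces it to Ressayre's argument for the uniqueness of constructible
models (see \cite[Chapter~IV]{Shelah}).

\begin{prop}\label{P.unique}
Any two layered fields in $\cK$ are isomorphic.
\end{prop}

\begin{proof}
Let $H$ and $H'$ be layered.

\begin{claim}\label{C.isol}
Assume $A\cup\{a\}$ is contained in a short real closed differential
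subfield of $H$. Then there is a countable $B\subseteq A$ such that
$\tp(a/B)$ implies $\tp(a/A)$.
\end{claim}

\begin{proof}
For $B\subseteq A$ let $K_n(B)$ be the real closure of
$\bbQ\langle B\rangle(a,a',\dots,a^{(n-1)})$ in $H$. The field $K_n(A)$ is
short, so there is a countable $Z_n\subseteq K_n(A)$ with the following two
properties. First, it contains a cofinal subset of
$\{c\in K_n(A):c\leq a^{(n)}\}$ and a coinitial subset of
$\{c\in K_n(A):c\geq a^{(n)}\}$. Second, for each of the three convex sets
in (F1), it contains cofinal and coinitial subsets of the parts of $K_n(A)$
that lie below, in, and above that set. Choose a countable $B\subseteq A$
such that $Z_n\subseteq K_n(B)$ for all $n$.

Let $b$ realize $\tp(a/B)$ in an elementary extension $H^*$ of $H$. There
is an elementary map $\Psi\colon\bigcup_nK_n(B)\to H^*$ that fixes $B$ and
sends $a$ to $b$. We construct an increasing sequence of ordered field
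embeddings $\Phi_n\colon K_n(A)\to H^*$ that agree with $\Psi$ on $K_n(B)$.
Let $\Phi_0$ be the identity. Given $\Phi_n$, the first property of $Z_n$
shows that $b^{(n)}$ compares with $\Phi_n(c)$ as $a^{(n)}$ compares with
$c$, for every $c\in K_n(A)$. Since $K_n(A)$ is real closed, $\Phi_n$
extends to $\Phi_{n+1}$ with $\Phi_{n+1}(a^{(n)})=b^{(n)}$. It agrees with
$\Psi$ on $K_{n+1}(B)$, as ordered field embeddings extend uniquely to real
closures.

The map $\Phi=\bigcup_n\Phi_n$ commutes with the derivation on
$\bbQ\langle A,a\rangle$, and hence on its algebraic extension
$\bigcup_nK_n(A)$. By the second property of the $Z_n$, it preserves the
three convex sets and their complements. By (F1) it is elementary, so $b$
realizes $\tp(a/A)$.
\end{proof}

Well-order $H$ so that its layers are initial segments. By
Claim~\ref{C.isol}, each $a\in H$ has a countable set $B_a$ of predecessors
such that $\tp(a/B_a)$ implies the type of $a$ over all its predecessors.
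Call $C\subseteq H$ \emph{good} if $B_a\subseteq C$ for all $a\in C$.
Unions of good sets are good, and every countable set is contained in a
countable good set. Do the same in $H'$.

If $C$ and $D$ are good and $\Phi\colon C\cup D\to H'$ is elementary on $C$
and on $D$, then $\Phi$ is elementary. This follows by induction along the
well-ordering. Indeed, assume $\Phi$ is elementary on the set $P$ of
predecessors of $a$ in $C\cup D$, and say $a\in C$. Then $B_a\subseteq P$,
the map $\Phi$ is elementary on $B_a\cup\{a\}\subseteq C$, and $\tp(a/B_a)$
implies $\tp(a/P)$. So $\Phi$ is elementary on $P\cup\{a\}$.

Now let $\Phi$ be elementary with domain $C\cup X$, where $C$ is good and
$X$ is countable, and let $D\supseteq X$ be countable and good. By $(*)$,
the restriction of $\Phi$ to $(C\cup X)\cap D$ extends to an elementary map
on $D$. By the previous paragraph, this gives an elementary extension of
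$\Phi$ to $C\cup D$. Only countably many points are added to the range.

Start with an elementary bijection between good subsets of $H$ and $H'$,
and apply this step countably many times, alternately to the map and to its
inverse. The union is again an elementary bijection between good sets, and
we can put a prescribed element of $H$ into its domain and a prescribed
element of $H'$ into its range. The empty map is elementary by (F1), so
Zorn's lemma provides an isomorphism.
\end{proof}

Layers will be obtained from a morass. In the constructible universe $L$
there is a simplified $(\omega_1,1)$-morass (\cite{Velleman}). It provides
countable ordinals $\theta_\alpha$, sets $\cF_\alpha$ of increasing maps
$\theta_\alpha\to\omega_2$, and countable sets $\cF_{\alpha\beta}$ of maps
$\theta_\alpha\to\theta_\beta$, for $\alpha<\beta<\omega_1$, with the
following properties.
\begin{enumerate}
\item[(M1)] If $e,e'\in\cF_\alpha$ and $e(\gamma)=e'(\gamma')$, then
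$\gamma=\gamma'$ and $e$ and $e'$ agree below $\gamma$.
\item[(M2)] $\cF_\alpha=\{e\circ d:e\in\cF_\beta,\ d\in\cF_{\alpha\beta}\}$
for $\alpha<\beta$.
\item[(M3)] Every finite subset of $\omega_2$ is contained in the range of
a map in $\bigcup_\alpha\cF_\alpha$.
\end{enumerate}
Property (M3) extends to countable sets $X$. To see this, take
$\delta<\omega_2$ above $X$. By (M2) and (M3) there is one $\alpha$ such
that each pair $\{\gamma,\delta\}$, for $\gamma\in X$, is covered by the
range of a map in $\cF_\alpha$. By (M1), any one of these ranges contains
$X$.

Let $G\colon\omega_2\to\{0,1\}$ be generic over $L$ for the forcing with
finite partial functions. Thus $L[G]$ is the extension by $\aleph_2$ Cohen
reals, and it satisfies $\fc=\aleph_2$. In $L[G]$ let $\fA$ be the
structure of all sets hereditarily of size at most $\aleph_2$, equipped
with $\in$ and with the ordering, field operations and derivation of $\No$.
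This structure is defined without parameters, and every germ belongs to it.

Lemma~\ref{L.Cohen} refines the symmetry argument by which Kunen excluded
increasing $\omega_2$-sequences in $\bbN^{\bbN}$ in the Cohen model
(\cite{Kunen}). The closest earlier results concern ultrapowers of $\bbR$
in this model (Woodin, \cite{Woodin}) and morass-definable
$\eta_1$-orderings and real closed fields (Dumas, \cite{Dumas1},
\cite{Dumas2}). We place no definability condition on the Hardy field.

\begin{lemma}\label{L.Cohen}
In $L[G]$ there is an increasing sequence $D_\alpha$, for
$\alpha<\omega_1$, of definably closed subsets of $\fA$ with the following
properties.
\begin{enumerate}
\item\label{L.Cohen.1} Every subset of $\bbN$ belongs to some $D_\alpha$.
\item\label{L.Cohen.2} For no $\alpha$ are there a formula $\phi$ and
$a_\xi\in D_\alpha$, for $\xi<\omega_1$, such that
$\fA\models\phi(a_\xi,a_\eta)$ if and only if $\xi<\eta$.
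\end{enumerate}
\end{lemma}

\begin{proof}
Working in $L$, use CH to write the family of hereditarily countable sets
as an increasing union of countable sets $N_\beta$, for $\beta<\omega_1$,
with $\cF_{\alpha\beta}\subseteq N_\beta$ for $\alpha<\beta$. Let
$D_\alpha$ be the definable closure in $\fA$ of
$N_\alpha\cup\{G\circ e:e\in\cF_\alpha\}$. These sets increase by (M2). A
subset of $\bbN$ has a name that involves only countably many coordinates,
and these lie in the range of some $e\in\bigcup_\alpha\cF_\alpha$. The
subset is definable from $G\circ e$ and the pullback of the name along $e$,
which is hereditarily countable. This proves \eqref{L.Cohen.1}.

Assume \eqref{L.Cohen.2} fails for $\alpha$. Passing to a subsequence, we
may assume that all $a_\xi$ are defined by the same formula, with the same
parameters from $N_\alpha$. So there is a formula $\psi$ with parameters in
$L$ such that some condition forces the existence of finite tuples
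$\bar e_\xi=(e_{\xi,i})_i$ from $\cF_\alpha$, for $\xi<\omega_1$, with
\begin{equation}\label{E.order}
\fA\models\psi(G\circ\bar e_\xi,G\circ\bar e_\eta)\iff\xi<\eta.
\end{equation}
In $L$, choose for each $\xi$ a stronger condition $p_\xi$ that decides the
$\xi$-th tuple, and from now on let $\bar e_\xi$ be the decided value. Add
dummy entries to $\bar e_\xi$ so that each point of $\dom p_\xi$ that is in
the range of some map in $\cF_\alpha$ is in the range of some $e_{\xi,i}$.
Let $S_\xi=\dom p_\xi\cup\bigcup_i\ran e_{\xi,i}$.

By (M1), the isomorphism type of $(S_\xi,p_\xi,\bar e_\xi)$ is determined
by finitely many integers and ordinals not exceeding $\theta_\alpha$. These
are the length of the tuple, the places where its entries first differ from
each other, and the positions and values of $p_\xi$. We may therefore
assume that all these structures are isomorphic. Let $\gamma_{ij}$ be the
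first place where $e_{\xi,i}$ and $e_{\xi,j}$ differ, or $\theta_\alpha$ if
they are equal. It does not depend on $\xi$. Consider the finite sets
\[
U_\xi=\dom p_\xi\cup\{e_{\xi,i}(\gamma_{ij}):\gamma_{ij}<\theta_\alpha\}.
\]
By the $\Delta$-system lemma and the pigeonhole principle, there are
$\xi<\eta$ and a bijection $\pi\colon S_\xi\to S_\eta$ such that
$\pi\circ e_{\xi,i}=e_{\eta,i}$ for all $i$, $\pi$ carries $p_\xi$ to
$p_\eta$, and $\pi$ is the identity on $U_\xi\cap U_\eta$.

We check that $\pi$ fixes every $\delta\in S_\xi\cap S_\eta$. If $\delta$
is not in the range of any map in $\cF_\alpha$, then
$\delta\in U_\xi\cap U_\eta$. Otherwise, by (M1),
$\delta=e_{\xi,i}(\gamma)=e_{\eta,j}(\gamma)$ for some $i$, $j$ and
$\gamma$. Assume $\gamma\geq\gamma_{ij}$. By (M1) again,
$e_{\xi,i}(\gamma_{ij})=e_{\eta,j}(\gamma_{ij})$. This point is in
$U_\xi\cap U_\eta$, so it equals its image $e_{\eta,i}(\gamma_{ij})$ under
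$\pi$, contrary to the definition of $\gamma_{ij}$. Therefore
$\gamma<\gamma_{ij}$ and
$\pi(\delta)=e_{\eta,i}(\gamma)=e_{\eta,j}(\gamma)=\delta$.

It follows that $q=p_\xi\cup p_\eta$ is a condition and that
$\pi\cup\pi^{-1}$ extends to an involution of $\omega_2$. The induced
automorphism of the forcing fixes $q$ and interchanges the names for
$G\circ\bar e_\xi$ and $G\circ\bar e_\eta$. But by \eqref{E.order}, $q$
forces both $\psi(G\circ\bar e_\xi,G\circ\bar e_\eta)$ and
$\neg\psi(G\circ\bar e_\eta,G\circ\bar e_\xi)$ to hold in $\fA$. This is a
contradiction.
\end{proof}

\begin{corollary}\label{Cor3}
After adding $\aleph_2$ Cohen reals to $L$, every maximal Hardy field is
isomorphic to $\No$.
\end{corollary}

\begin{proof}
Let $H$ be either a maximal Hardy field or $\No$. By
Proposition~\ref{P.unique} it suffices to show that the sets
$H\cap D_\alpha$ witness that $H$ is layered. Every germ and every surreal
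number of countable length is definable from a subset of $\bbN$, so these
sets cover $H$. The ordering, field operations and derivation of $H$ are
restrictions of ones definable in $\fA$. Hence $H\cap D_\alpha$ is a
differential subfield, and it is short by
Lemma~\ref{L.Cohen}\eqref{L.Cohen.2}.

It is real closed because every root in $H$ of a nonzero polynomial over
$H$ is definable from the coefficients. For $\No$ this is clear. For a
maximal Hardy field, factoring the polynomial into linear and irreducible
quadratic factors shows that its $j$-th root in $H$ is the germ of its
pointwise $j$-th real root.
\end{proof}

Finally, consider Hardy fields that are maximal among those consisting of
smooth germs, or among those consisting of analytic germs. They belong to
$\cK$ (\cite{ADH:Theory}, \cite{AD:Analytic}), and the germs $r^f$ are
analytic. So Lemma~\ref{L.cf}, Proposition~\ref{P.many},
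Corollaries~\ref{Cor1} and~\ref{Cor3}, and the first assertion of
Corollary~\ref{Cor2} hold for both classes with the same proofs.

The proof of Proposition~\ref{P.ci} uses only smooth germs. For its
analytic version we need the following form of Whitney's approximation
theorem (\cite[Corollary~1.8]{AD:Analytic}).
\begin{enumerate}
\item[(W)] If a germ $a$ is $C^j$ for every $j$ and $\e$ is a positive
germ, then there is an analytic germ $b$ with $|(a-b)^{(j)}|<\e$ for all
$j$.
\end{enumerate}
Replace each $y_\alpha$ by such an approximation, with $\e\leq e^{-M_k}$ on
$[3k,3k+3]$. This changes $v_\alpha$ by a germ $b_0$ all of whose
derivatives tend to $0$. It changes $\log_nv_\alpha$ by $b_n$, where
$b_{n+1}=\log(1+b_n/\log_nv_\alpha)$, and by \eqref{E.small} all
derivatives of $b_n$ tend to $0$. So the new $v_\alpha$ are steep, and
Claim~\ref{C.joint} and the estimates at the points $3k+1$ remain valid.

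This leaves (Q3). Under OCA${}+\fc=\aleph_2$ it holds for both classes by
Proposition~\ref{P.OCA} and the next result. The latter also gives a
consistent positive answer to a question raised in the introduction of
\cite{AD:Analytic}.

\begin{prop}\label{P.an}
If $\fb=\fc$ then some maximal Hardy field consists of analytic germs.
\end{prop}

\begin{proof}
List the nonanalytic germs as $a_\xi$, for $\xi<\fc$. We construct a
continuous increasing sequence of analytic Hardy fields $H_\xi$ with
$H_0=\bbQ$ and $|H_\xi|\leq|\xi|+\aleph_0$, such that no Hardy field
contains both $H_{\xi+1}$ and $a_\xi$. Any maximal Hardy field containing
their union is then as required.

We may assume that $a=a_\xi$ lies in a Hardy field extension of $H_\xi$,
since otherwise $H_{\xi+1}=H_\xi$ works. Then $a$ is differentially
transcendental over $H_\xi$. If it were not, differentiating an equation of
minimal order and degree would show that $a$ solves an explicit analytic
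differential equation, and $a$ would be analytic.

Since $|H_\xi\langle a\rangle|<\fb$, some positive germ $\e$ is below all
positive elements of $H_\xi\langle a\rangle$. Adding up small bumps with
disjoint supports, find a smooth germ $s$ with $(-1)^ks(k)>0$ for large
$k\in\bbN$ and $|s^{(j)}|<\e/2$ for all $j$. Applying (W) to $a+s$, with a
sufficiently small error, gives an analytic $b$ such that
$|(b-a)^{(j)}|<\e$ for all $j$ and $b-a$ changes sign on every half-line.
By Taylor's formula $P(b)\sim P(a)$ for every nonzero differential
polynomial $P$ over $H_\xi$. So $H_{\xi+1}=H_\xi\langle b\rangle$ is a
Hardy field (this is \cite[Lemma~2.3]{AD:Analytic}), and no Hardy field
contains both $a$ and $b$.
\end{proof}

We do not know whether Martin's Axiom together with the negation of CH
implies (Q1). That hypothesis gives $\cS=\{\fc\}$, so
Proposition~\ref{P.many} does not apply. By Proposition~\ref{P.ci} it would
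suffice to find one maximal Hardy field with $\ci(H^{>\bbR})>\aleph_1$.

\end{document}
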